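\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Curves}{\operatorname{Curves}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\begin{document}

\begin{center}
{\Large\bf Counting curves of a given degree through a general point by osculation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $X$ be an irreducible $n$-dimensional subvariety of a projective space. Hwang proved that, at smooth points $x$ away from a subset of codimension $\geq 2$, the space of degree $d$ curves on $X$ through $x$ has a number of components bounded effectively in terms of $n$ and $d$. We give an elementary proof, based on computing one Jacobian determinant in two ways. It yields the smaller bound $2(2d)^{3n(n+1)d^2}$, which holds even for the sum of the degrees of the components.
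\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of the following theorem of J.-M. Hwang. Here $\Curves_d(X,x)$ is the space of irreducible reduced curves $C$ of degree $d$ with $x\in C\subset X$, and $\#$ counts irreducible components.

\medskip
{\bf Theorem 1 ([Hw, Theorems 2 and 3])} {\it Let $X\subset\PP_N$ be an irreducible projective variety of dimension $n\geq1$, and let $d\geq1$. At a general point $x\in X$,
$$\#\Curves_d(X,x)\leq\lambda_{n,d}:=\binom{(2n+2)((2nd)^n-1)}{2n+1}^{(2n+2)(4d^2-4d+2)}.$$
At every smooth point $x$ outside a subvariety of codimension $\geq2$, one has $\#\Curves_d(X,x)\leq\nu_{n,d}$.}

\medskip
The number $\nu_{n,d}$ is given in [Hw, Definition 4]. All we need to know about it is that $\nu_{1,d}=1$ and $\nu_{n,d}\geq\lambda_{n,d}$ for $n\geq2$.

Theorem 1 grew out of Landsberg's bound $n!$ for the number of lines through a general point, when that number is finite [L2]. Landsberg's bound comes from the fact that a line osculating to order $n+1$ at a general point lies on $X$, which he proved with moving frames [L1]. Hwang's proof, the only proof of Theorem 1 known to us, takes another route. It constructs a foliation from chains of curves, bounds the degree of the leaves by the multiplicity estimates of Ein, K\"uchle and Lazarsfeld [EKL], and applies Guerra's bound for Chow varieties [Gu] to a blow-up. Comparing the two arguments suggests two questions.

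\medskip
{\bf Question 1} Can curves of any degree through a general point be counted by osculation alone?

\smallskip
{\bf Question 2} Can one pass from general points to points of codimension 1 without a foliation?

\medskip
Both answers are yes. The right quantity to estimate is $\deg\Curves_d(X,x)$, the sum of the degrees of the components in the Chow embedding, which is at least $\#\Curves_d(X,x)$. Put
$$\beta_{n,d}:=(2d)^{3n(n+1)d^2}.$$

{\bf Theorem 2} {\it For $X$ and $d$ as in Theorem 1 and a general point $x\in X$,
$$\deg\Curves_d(X,x)\leq\beta_{n,d}.$$}

Osculation itself gives nothing in codimension 1.

\medskip
{\bf Example 1} Consider the hypersurface $z_1=z_0^k$ in $\CC^{n+1}$, with $k\geq2$ arbitrary. At each point of the divisor $z_0=z_1=0$, the line parallel to the $z_0$-axis meets the hypersurface with multiplicity $k$ without lying on it.

\medskip
However, the degree is constant in a flat family, unlike the number of components. This lets us deduce the next result directly from Theorem 2.

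\medskip
{\bf Theorem 3} {\it For $X$ and $d$ as in Theorem 1, the smooth locus $Sm(X)$ has a closed subset $R$ of codimension $\geq2$ such that
$$\deg\Curves_d(X,x)\leq2\beta_{n,d}\quad\mbox{for all }x\in Sm(X)\setminus R.$$}

These two theorems contain Theorem 1, including its constants. For $n=1$ the only curve on $X$ is $X$, and there is nothing to prove. For $n\geq2$ the binomial coefficient in $\lambda_{n,d}$ is at least $((2nd)^n-1)^{2n+1}\geq(2d)^{4n}$ and its exponent is at least $4(n+1)d^2$. Therefore
$$2\beta_{n,d}\leq\beta_{n,d}^5\leq\lambda_{n,d}\leq\nu_{n,d}.$$
We do not recover Landsberg's sharp constant for $d=1$.

\medskip
Here is the plan. After a projection, $X$ is a hypersurface. In Section 2 we write down a family of algebraic arcs with at most $nd^2$ parameters. If through each point of an open subset of $X$ there is such an arc meeting $X$ with multiplicity $m$, the Jacobian of the map swept out by these arcs vanishes to order $m-1$. Along one arc, the same Jacobian is a polynomial of degree $\leq nd$, so B\'ezout's theorem bounds $m$. Thus, at a general point, lying on $X$ is expressed by equations of bounded degree in the parameters. In Section 3 we do the same for having degree $\leq d$. Theorem 2 then follows from B\'ezout's theorem (Section 4), and Theorem 3 from flatness (Section 5). Only textbook facts are quoted.

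Several ingredients have precedents. The plan of counting by osculation is Landsberg's. For surfaces in 3-space, Guth and Zahl [GZ] showed that a curve of bounded degree with sufficiently high contact at a general point lies on the surface. They also describe curves as components of intersections of cylinders. For $n=1$, our Jacobian computation is essentially the infinitesimal B\'ezout argument of Tabachnikov and Timorin [TT]. Uljarevi\'c [U] used the volume element of the swept-out map, in any dimension, for polynomially parametrized curves. The substitution into Chow forms and the degree count in Section 3 are classical techniques (see [CGM, Sections 2.1 and 4.1]). From [Hw] we take the separation of sweeping and non-sweeping families in Section 5, and the treatment of the latter.

\bigskip
{\bf Notation and Conventions}

\medskip
1. Varieties are complex, quasi-projective and possibly reducible. Curves are projective, irreducible and reduced. `General' refers to a dense Zariski-open subset.

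2. For a variety $Y$ in an affine or projective space, $\deg Y$ is the sum of the degrees of the projective closures of all its components. It is subadditive for finite unions and does not increase on passing to an open subset. B\'ezout's inequality says that $\deg(Y\cap Y')\leq\deg Y\cdot\deg Y'$ ([F, Example 12.3.1]).

3. The Chow form $Q_C(u,v)$ of a curve $C\subset\PP_N$ of degree $e$ is the irreducible polynomial, of bidegree $(e,e)$ in two linear forms $u$ and $v$, which vanishes exactly when $u$ and $v$ have a common zero on $C$. It is extended multiplicatively to cycles. Let ${\cal V}$ be the space of all forms of bidegree $(d,d)$. The effective 1-cycles of degree $d$ on $X$ form a closed subset $\Chow_{1,d}(X)\subset\PP{\cal V}$, in which the curves form an open subset $\Curves_d(X)$ ([Har, Lecture 21]). Degrees of families of curves are taken in $\PP{\cal V}$.

4. For a component $B$ of $\Curves_d(X)$, put $U_B=\{(C,x)\in B\times X: x\in C\}$. It is irreducible, because it is proper over $B$ with irreducible fibers of dimension 1.

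\section{The order of contact at a general point}

Let $z=(z_0,\dots,z_n)$ be coordinates on $\CC^{n+1}\subset\PP_{n+1}$.

\medskip
{\bf Definition 1} Consider systems $F_a=(F_{a,1},\dots,F_{a,n})$ of the form
$$F_{a,i}(z)=z_i-\sum_{j+k\leq d,\ 2j+k\geq2}a_{ijk}\,z_0^jz_i^k\qquad(j,k\geq0).$$
Thus $F_{a,i}$ is any polynomial of degree $\leq d$ in $z_0,z_i$ with no constant term and with coefficient 1 at $z_i$. The parameter $a=(a_{ijk})$ runs over $\CC^M$, where
$$M=n\left(\binom{d+2}{2}-2\right)\leq nd^2.$$
By the implicit function theorem, the zero set of $F_a$ near the origin is a smooth arc $\gamma_a(t)=(t,y_1(t),\dots,y_n(t))$, holomorphic in $(a,t)$. Let $C_a\subset\PP_{n+1}$ be the closure of the component of $\{F_a=0\}$ containing this arc. It is a curve of degree $\leq d^n$, by B\'ezout's inequality.

\medskip
{\bf Proposition 1} {\it Let $h$ be a polynomial on $\CC^{n+1}$.

(i) Either $h$ vanishes on $C_a$, or $h(\gamma_a(t))$ has order $\leq d^n\deg h$ at $t=0$.

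(ii) For each $\ell\geq0$, the coefficient of $t^\ell$ in $h(\gamma_a(t))$ is a polynomial in $a$ of degree $\leq2\ell$.}

\medskip
{\it Proof}. Part (i) is B\'ezout's theorem on $C_a$. For (ii), write $y_i=\sum_{\ell\geq1}c_\ell t^\ell$. The equation $y_i=\sum a_{ijk}t^jy_i^k$ expresses $c_\ell$ as a sum of terms $a_{ijk}c_{\ell_1}\cdots c_{\ell_k}$ with $\ell_1+\dots+\ell_k=\ell-j$ and $\ell_1,\dots,\ell_k<\ell$. Hence $\deg c_\ell\leq2\ell-1$ by induction, since such a term has degree at most $1+2(\ell-j)-k\leq2\ell-1$. So (ii) holds for the coordinate functions, and it is preserved under linear combinations and products. $\Box$

\medskip
The next proposition is what makes our bounds independent of $\deg X$.

\medskip
{\bf Proposition 2} {\it Let $f$ be an irreducible polynomial on $\CC^{n+1}$ and let $x$ be a general point of $Y=\{f=0\}$. Then for every $a\in\CC^M$, the series $f(x+\gamma_a(t))$ either is zero or has order $\leq nd^{n+1}+1$.}

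\medskip
{\it Proof}. For an integer $m\geq1$, let $S_m\subset Y\times\CC^M$ be the set of pairs $(x,a)$ for which the order is exactly $m$. By Proposition 1, $S_m$ is locally closed, and it is empty for $m>d^n\deg f$. So it suffices to show that $m\leq nd^{n+1}+1$ whenever $S_m$ dominates $Y$.

In that case, generic smoothness gives a holomorphic section of $S_m\to Y$ near some smooth point $p\in Y$. Complete $f$ to holomorphic coordinates $(w_1,\dots,w_n,f)$ on $\CC^{n+1}$ centered at $p$. Let $x(s)\in Y$ be the point with coordinates $(s,0)$, write the section as $(x(s),a(s))$, and set
$$\Phi(s,t)=x(s)+\gamma_{a(s)}(t).$$
Restrict the Jacobian determinant of $\Phi$ to $s=0$. Its order at $t=0$ does not depend on the local coordinates used at $p$. We compute it in two coordinate systems.

In the coordinates $(w,f)$ we have $\Phi=(s+t\,b(s,t),\;t^mc(s,t))$, with $b,c$ holomorphic and $c(0,0)\neq0$. The determinant is
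$$\det\begin{pmatrix}I+O(t)&*\\O(t^m)&m\,c(0,0)\,t^{m-1}+O(t^m)\end{pmatrix},$$
which has order exactly $m-1$.

Next put $G(s,z)=F_{a(s)}(z-x(s))$ and use $(G(0,z),z_0)$ as coordinates at $p$. Differentiating the identity $G(s,\Phi(s,t))=0$ at $s=0$, we find that the determinant is now
$$\det\begin{pmatrix}-\frac{\partial G}{\partial s}(0,\Phi(0,t))&0\\ {*}&1\end{pmatrix}=(-1)^nJ(p+\gamma_{a(0)}(t)),\qquad J(z):=\det\frac{\partial G}{\partial s}(0,z).$$
The entries of the $n\times n$ matrix $\frac{\partial G}{\partial s}(0,z)$ are polynomials in $z$ of degree $\leq d$, so $\deg J\leq nd$. Proposition 1 (i), applied to $h(z)=J(p+z)$, gives $m-1\leq nd^{n+1}$. $\Box$

\section{Equations for curves of degree $d$}

We keep the ambient space $\PP_{n+1}$ and set
$$q:=\dim{\cal V}=\binom{n+1+d}{d}^2\leq(2d)^{2n+2},\qquad D:=(2d)^{3n+3}.$$
Then $4d^{n+1}q\leq D$ and $D^M\leq\beta_{n,d}$. A single linear system detects whether $C_a$ has degree $d$ and, if it does, produces its Chow form.

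\medskip
{\bf Proposition 3} {\it There is a matrix $A(a)$ with $q$ columns, whose entries are polynomials in $a$ of degree $\leq4d^{n+1}$, such that $\ker A(a)\subset{\cal V}$ consists of the forms divisible by $Q_{C_a}$. In particular, $\deg C_a=d$ if and only if $A(a)$ has rank $q-1$, and then $Q_{C_a}$ spans the kernel.}

\medskip
{\it Proof}. Regard linear forms on $\PP_{n+1}$ as affine functions on $\CC^{n+1}$. The pairs of them vanishing at $z$ are the pairs $(u-u(z),v-v(z))$, with $u,v$ linear. As $z$ runs over the affine part of $C_a$, they fill a dense subset of $\{Q_{C_a}=0\}$. So $Q\in{\cal V}$ is divisible by $Q_{C_a}$ if and only if, for all $u$ and $v$, the polynomial
$$h(z)=Q(u-u(z),\,v-v(z))$$
vanishes on $C_a$. Since $\deg h\leq2d$, Proposition 1 (i) shows that this is equivalent to the vanishing of the coefficients of $t^\ell$ in $h(\gamma_a(t))$ for $\ell\leq2d^{n+1}$. Expanding these in monomials in the coefficients of $u$ and $v$, we obtain finitely many linear equations for $Q$. Their matrix $A(a)$ has entries of degree $\leq4d^{n+1}$ by Proposition 1 (ii).

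If $\deg C_a=e$, the kernel is isomorphic to the space of forms of bidegree $(d-e,d-e)$. This has dimension 1 exactly when $e=d$. $\Box$

\medskip
We will count solutions with the following form of B\'ezout's theorem.

\medskip
{\bf Proposition 4} {\it Let $Z\subset\CC^M$ be defined by polynomials of degree $\leq D$, and let $Z^o\subset Z$ be open. Let $\varphi$ be a morphism from $Z^o$ to a projective space whose homogeneous coordinates are given, Zariski-locally, by polynomials of degree $\leq D$. Then $\deg\overline{\varphi(Z^o)}\leq D^M$.}

\medskip
{\it Proof}. Define the weight of a closed subset of $\CC^M$ to be the sum of $D^{\dim Y}\deg Y$ over its components $Y$. By B\'ezout's theorem, imposing an equation of degree $\leq D$ does not increase the weight. So $Z$ has weight $\leq D^M$.

Each component $K$ of $\overline{\varphi(Z^o)}$ is dominated by a component $Y$ of $Z$, and different $K$ have different $Y$. It suffices to bound $\deg K$ by the weight of $Y$. Choose a dense open $Y'\subset Y$ on which $\varphi$ is given by one tuple of polynomials of degree $\leq D$. A general linear space of codimension $\dim K$ meets $K$ in $\deg K$ points, all in $\varphi(Y')$. Its equations pull back to equations of degree $\leq D$, whose zero set in $Y'$ is a disjoint union of $\deg K$ nonempty fibers. Their zero set in $Y$ therefore has at least $\deg K$ components, hence weight $\geq\deg K$. So $Y$ has weight $\geq\deg K$. $\Box$

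\section{Proof of Theorem 2}

It remains to see that the curves $C_a$ account for enough curves on $X$. We use a standard dimension count, which will be needed again in Section 5.

\medskip
{\bf Lemma 1} {\it Let $W\to X$ be a morphism of irreducible varieties and let $E\subset W$ be a dense constructible subset. For general $x\in X$, the set $E\cap W_x$ is dense in the fiber $W_x$.}

\medskip
{\it Proof}. Every component of every fiber has dimension $\geq\dim W-\dim X$. The closure of $W\setminus E$ has smaller dimension than $W$, so its general fiber is empty or has dimension $<\dim W-\dim X$. $\Box$

\medskip
{\bf Proposition 5} {\it Let $X\subset\PP_{n+1}$ be an irreducible hypersurface. Fix a general affine chart with general coordinates $z$. Then for general $x\in X$, the members of $\Curves_d(X,x)$ of the form $x+C_a$ are dense in $\Curves_d(X,x)$.}

\medskip
{\it Proof}. Let $B$ be one of the finitely many components of $\Curves_d(X)$. By the choice of coordinates, $z_0$ is a non-constant rational function on a general member $C$ of $B$. The image of $C$ in the $(z_0,z_i)$-plane then has an irreducible equation $P_i$ of degree $\leq d$ which involves $z_i$. Hence $\partial P_i/\partial z_i$ does not vanish identically on $C$. For all but finitely many $x\in C$, the polynomials
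$$P_i(x+z)\Big/\frac{\partial P_i}{\partial z_i}(x),\qquad1\leq i\leq n,$$
thus form a system $F_a$ such that $F_a(z-x)$ vanishes on $C$, that is, $C=x+C_a$.

The pairs $(C,x)\in U_B$ for which such an $a$ exists form a constructible set, by Chevalley's theorem, and we have just seen that it is dense. Apply Lemma 1 to each $U_B\to X$. $\Box$

\medskip
{\it Proof of Theorem 2}. First let $X$ be a hypersurface in $\PP_{n+1}$. Take coordinates as in Proposition 5, and let $f$ be the irreducible affine equation of $X$. Let $x$ be general in the sense of Propositions 2 and 5, and translate it to the origin. Define $Z\subset\CC^M$ by
$$\operatorname{rank}A(a)\leq q-1,\qquad f(\gamma_a(t))\equiv0\pmod{t^{nd^{n+1}+2}}.$$
The minors of $A(a)$ have degree $\leq4d^{n+1}q\leq D$. By Proposition 1 (ii), the remaining equations have degree $\leq2(nd^{n+1}+1)\leq D$.

Let $Z^o\subset Z$ be the open subset where the rank equals $q-1$. By Propositions 2 and 3,
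$$Z^o=\{a\in\CC^M: C_a\in\Curves_d(X,x)\}.$$
The map $\varphi:Z^o\to\PP{\cal V}$, $a\mapsto\ker A(a)$, sends $a$ to the Chow form of $C_a$. By Cramer's rule it is given locally by minors of $A(a)$, and by Proposition 5 its image is dense in $\Curves_d(X,x)$. Proposition 4 now gives
$$\deg\Curves_d(X,x)\leq D^M\leq\beta_{n,d}.$$

This also covers $X=\PP_n$, viewed as a hyperplane. If $N>n+1$, a general linear projection gives a finite birational morphism $\pi$ from $X$ to a hypersurface $X'\subset\PP_{n+1}$. For general $x$, the point $x'=\pi(x)$ is general and $\pi$ is an isomorphism over a neighborhood of $x'$. The push-forward
$$\pi_*:\Chow_{1,d}(X)\to\Chow_{1,d}(X')$$
restricts a Chow form to the linear forms vanishing on the center of $\pi$. So it is a linear projection defined everywhere on $\Chow_{1,d}(X)$. The inverse image of $\Curves_d(X',x')$ is $\Curves_d(X,x)$, and $\pi_*$ is a bijection between them, hence a homeomorphism by properness. Thus their components correspond, and the closures of corresponding components are birational under a linear projection without base points. They have the same degree, so $\deg\Curves_d(X,x)=\deg\Curves_d(X',x')\leq\beta_{n,d}$. $\Box$

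\section{Proof of Theorem 3}

We may assume $n\geq2$. As in [Hw, Section 5], call a component $B$ of $\Curves_d(X)$ sweeping if $U_B$ dominates $X$. Write $B_x=B\cap\Curves_d(X,x)$.

\medskip
{\bf Proposition 6} {\it There is a closed subset $R_1\subset Sm(X)$ of codimension $\geq2$ such that
$$\sum_{B\ {\rm sweeping}}\deg B_x\leq\beta_{n,d}\quad\mbox{for all }x\in Sm(X)\setminus R_1.$$}

{\it Proof}. For sweeping $B$, let $W_B$ be the closure of $U_B$ in $\PP{\cal V}\times X$, with its reduced structure. It is integral, and $W_B\to X$ is projective and dominant. The local ring of a prime divisor of $Sm(X)$ is a discrete valuation ring, over which torsion-free modules are flat. So the image of the non-flat locus, which is closed, meets $Sm(X)$ in codimension $\geq2$. Let $R_1$ be the union of these subsets of $Sm(X)$.

Over $Sm(X)\setminus R_1$, the scheme-theoretic fibers of $W_B$ have pure dimension and constant degree $e_B$, by flatness ([Hs, III.9.6 and III.9.10]). Since $B_x$ is open in the support of the fiber over $x$, we get $\deg B_x\leq e_B$.

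We compute $\sum e_B$ at a general point $y$. There the fibers are reduced, as the characteristic is zero, and they cover $\Curves_d(X,y)$. Apply Lemma 1 to the dense open subset of $W_B$ formed by the points of $U_B$ lying on no other $W_{B'}$. It shows that each component of $(W_B)_y$ lies in the closure of $\Curves_d(X,y)$ and is contained in no other $(W_{B'})_y$. Hence
$$\sum_{B\ {\rm sweeping}}e_B=\deg\Curves_d(X,y)\leq\beta_{n,d}$$
by Theorem 2. $\Box$

\medskip
{\it Proof of Theorem 3}. Let $L\subsetneq X$ be the closure of the union of all members of the non-sweeping components. Let $R_2\subset L$ be the union of

(a) the components of $L$ of dimension $\leq n-2$,

(b) the intersections of distinct components of $L$, and

(c) for each component $V$ of $L$ of dimension $n-1$, a proper closed subset of $V$ outside which the bound of Theorem 2 holds for $V$.

\noindent
Then $R=R_1\cup(R_2\cap Sm(X))$ is closed of codimension $\geq2$ in $Sm(X)$.

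Let $x\in Sm(X)\setminus R$. If $x\notin L$, Proposition 6 gives the result. Otherwise $x$ lies on a unique component $V$ of $L$, and $\dim V=n-1$. Every curve through $x$ belonging to a non-sweeping component lies in $L$, hence in $V$. Therefore
$$\Curves_d(X,x)=\Curves_d(V,x)\cup\bigcup_{B\ {\rm sweeping}}B_x.$$
By Theorem 2 for $V$ and Proposition 6, its degree is at most $\beta_{n-1,d}+\beta_{n,d}\leq2\beta_{n,d}$. $\Box$

\bigskip
{\bf References}

\medskip
[CGM] Cesaratto, E., von zur Gathen, J., Matera, G.: The number of reducible space curves over a finite field. arXiv:1307.1633

[EKL] Ein, L., K\"uchle, O., Lazarsfeld, R.: Local positivity of ample line bundles. J. Diff. Geom. {\bf 42} (1995) 193--219

[F] Fulton, W.: {\it Intersection theory.} Springer Verlag, 1984

[Gu] Guerra, L.: Complexity of Chow varieties and number of morphisms on surfaces of general type. Manuscripta Math. {\bf 98} (1999) 1--8

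[GZ] Guth, L., Zahl, J.: Algebraic curves, rich points, and doubly-ruled surfaces. arXiv:1503.02173

[Har] Harris, J.: {\it Algebraic geometry: a first course.} Graduate Texts in Mathematics 133, Springer Verlag, 1992

[Hs] Hartshorne, R.: {\it Algebraic geometry.} Graduate Texts in Mathematics 52, Springer Verlag, 1977

[Hw] Hwang, J.-M.: A bound on the number of curves of a given degree through a general point of a projective variety. arXiv:math/0407311

[L1] Landsberg, J. M.: Is a linear space contained in a submanifold?--On the number of derivatives needed to tell. J. reine angew. Math. {\bf 508} (1999) 53--60

[L2] Landsberg, J. M.: Lines on projective varieties. J. reine angew. Math. {\bf 562} (2003) 1--3

[TT] Tabachnikov, S., Timorin, V.: Variations on the Tait-Kneser theorem. arXiv:math/0602317

[U] Uljarevi\'c, I.: Order of contact and ruled submanifolds. arXiv:1902.10642

\end{document}
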